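\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\ascr}{\mathscr A}
\newcommand*{\pscr}{\mathscr P}
\newcommand*{\com}{\mathsf C}
\newcommand*{\La}{\varLambda}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\I}{\mathrm i}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Reconstruction without a growth condition]
{Osterwalder-Schrader reconstruction without a growth
condition: fields of small anomalous dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

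\begin{abstract}
The Osterwalder-Schrader theorem recovers a Wightman
field from its Schwinger functions $S_n$ provided they
obey a bound which is uniform in $n$, the linear growth
condition. Whether this proviso can be removed is a
question dating from 1975. We answer it affirmatively,
in every space-time dimension $d\Ge3$, for scalar
fields whose short distance singularities are bounded
by powers of exponent $\Delta<(d-1)/2$ per field. The
constants in these bounds may depend on $n$ in an
arbitrary way, and neither a Euclidean measure nor
scale invariance is assumed. We prove that the linear
growth condition then holds automatically, with
constants determined by the two-point function alone.
This fails for $d=2$, and it fails without the cluster
property. The main tool is a Khintchine inequality for
sharp-time fields, derived from locality and the
spectrum condition by means of sums of squares.
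\end{abstract}
\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{{\bf Preliminaries}}
\subsection{Introduction}
The axioms for Euclidean Green's functions were
formulated by Osterwalder and Schrader in \cite{os1}.
They are temperedness (E0), Euclidean invariance (E1),
reflection positivity (E2), symmetry (E3) and the
cluster property (E4). The first proof that they imply
the Wightman axioms rested on a lemma which turned out
to be false. The Schwinger functions $S_n$ do continue
analytically to the forward tube (cf.\ \cite{gla,os2}).
However, as the real points are approached, the known
estimates of the continuation of a fixed $S_n$ involve
$S_m$ with ever larger $m$. To get tempered boundary
values, Osterwalder and Schrader added in \cite{os2} the
{\em linear growth condition} (E0$'$), which requires
that the order of $S_n$ be at most linear in $n$ and its
size at most a power of $n!$. This condition has no
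counterpart among the Wightman axioms, and it calls for
control of all correlation functions at once.

Several ways around this difficulty are known. One may
start from a probability measure whose generating
functional is suitably bounded (cf.\ \cite{fro,g-j}),
which is again a hypothesis uniform in $n$. Zinoviev
\cite{zin} replaced (E0$'$) by a different additional
axiom, a weak spectral condition. In conformal field
theory, Kravchuk, Qiao and Rychkov \cite{k-q-r} obtained
tempered four-point functions without (E0$'$) by using
the operator product expansion; they left the higher
functions open. As far as we know, no published result
deduces (E0$'$), or the full set of Wightman axioms,
from (E1)-(E4) and upper bounds on each $S_n$ taken
separately. This raises the question of whether short
distance estimates, with no information on their
dependence on $n$, can suffice.

In this paper we show that they do, provided $d\Ge 3$
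and the field is not much more singular than the free
one. Our hypothesis is
\begin{align}\label{P}\tag{P}
|S_n(y_1,\ldots,y_n)|\Le C_n(1+|y|)^{k_n}
\prod_{i=1}^n\Big(1+\max_{j\ne i}|y_i-y_j|^{-\Delta}\Big),
\quad n\Ge1,
\end{align}
where $0<\Delta<(d-1)/2$ and the constants $C_n$ and
$k_n$ are {\em arbitrary}. The free field satisfies
\eqref{P} with $\Delta=(d-2)/2$, so we admit every
anomalous dimension below $1/2$. The main result,
Theorem \ref{main}, says that (E1)-(E4) and \eqref{P}
imply
\begin{align*}
|S_n(f)|\Le (CB)^n\,(n!)^{L}\,|f|_{Ln},\quad n\Ge1,
\end{align*}
where $C$ and $L$ depend only on $d$ and $\Delta$, and
$B^2$ is the constant in the short distance bound for
$S_2$. Thus (E0$'$) holds and the $S_n$ are the
Schwinger functions of a Wightman field. Since $C_n$ and
$k_n$ have disappeared from the estimate, a uniform
bound on two-point functions is enough to pass to limits
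of such theories (cf.\ Corollary \ref{limits}). Examples
\ref{ex1} and \ref{ex2} show that the estimate is false
without (E4) and for $d=2$. We do not settle the case of
$\Delta\Ge(d-1)/2$, in which sharp-time fields need not
exist.

The proof runs as follows. By \eqref{P}, the $S_n$ can
be restricted to the hyperplane $t=0$, where they define
a positive functional on a commutative algebra. We do
not know in advance that it has a representing measure,
so all inequalities are certified by sums of squares
(see Section \ref{sos}). Our aim is to bound a moment of
order $p$ by a small multiple of a moment {\em of the
same order} at a shorter scale; this is what makes the
growth of $C_n$ irrelevant. A spatial average of local
fields which carries nonzero momentum creates states of
strictly positive energy, and so its moments are
controlled by a commutator at small times. By locality,
the commutator sees only neighbouring fields (see
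Sections \ref{comm} and \ref{keys}). The outcome is a
Khintchine inequality (cf.\ Theorem \ref{khin}).
Applying it once to the field and once to its square, we
gain almost $K^{-(d-2)}$ when the scale is divided by
$K$, which outweighs the loss $K^{\Delta}$ (cf.\ Theorem
\ref{mom}). A chessboard estimate then takes us from
sharp time to general configurations.

Some of the ideas have well-known ancestors. That
locality and the spectrum condition force two-point
correlations to decay goes back to Araki, Hepp and
Ruelle \cite{a-h-r}. Buchholz \cite{buch} bounded
spatial averages of bounded local operators by their
commutators. For canonical sharp-time fields, the link
between the energy form and moments is classical (cf.\
\cite{ara,her}). We also use the flat tube argument of
Malgrange and Zerner (cf.\ \cite{os2}), an expansion of
Hoeffding type, and the chessboard estimate of
Fr\"ohlich, Israel, Lieb and Simon \cite{fils}; the
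versions we need are proved below.

\subsection{Notation and terminology}\label{nota}
Fix $d\Ge3$ and set $s=d-1$. Points of $\rbb^d$ are
written as $y=(t,x)$ with $x\in\rbb^s$, and
$\theta(t,x)=(-t,x)$. Fix $\Delta\in(0,s/2)$ and put
$\delta=s-2\Delta$. Note that $\delta>0$ and
$\Delta<s-1$. Unless stated otherwise, $C$ and $c_0$
denote positive constants which depend only on $d$ and
$\Delta$ and may change from line to line. We write
$\dbb=\{2,4,8,\ldots\}$. Inner products are antilinear
in the first variable.

A {\em configuration} is a finite, possibly empty,
sequence of distinct points of $\rbb^d$. We consider a
complex function $S$ on configurations, with
$S(\emptyset)=1$, whose restrictions $S_n$ to
configurations of length $n$ are continuous. (By
\cite{gla,os2}, continuity is no restriction.) The
axioms read as follows.
\begin{enumerate}
\item[(E1)] $S$ is invariant under translations and
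under $SO(d)$.
\item[(E2)] The matrix $[S(\theta Y_i,Y_j)]_{i,j}$ is
positive semidefinite for any finitely many
configurations $Y_i$ in $\{t>0\}$.
\item[(E3)] $S$ is invariant under permutations.
\item[(E4)] $S(\theta Y,Y'+\lambda(0,a))\to
S(\theta Y)S(Y')$ as $\lambda\to\infty$, for all
configurations $Y,Y'$ in $\{t>0\}$ and all
$a\in\rbb^s\setminus\{0\}$.
\end{enumerate}
{\em Up to the end of the proof of Theorem {\em
\ref{main}} we assume {\em (E1)-(E4)} and \eqref{P}.}

Let ${}^0\mathscr S_n$ be the space of Schwartz
functions on $(\rbb^d)^n$ which vanish to infinite order
wherever two points coincide, and let
$|f|_m=\max_{|\alpha|\Le m}\sup_y
(1+|y|^2)^{m/2}|\partial^\alpha f(y)|$. By \eqref{P},
$S_n(f):=\int S_nf$ is a continuous functional on
${}^0\mathscr S_n$, which is (E0), and the above axioms
are equivalent to their smeared forms given in
\cite{os1}. The linear growth condition is
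\begin{enumerate}
\item[(E0$'$)] there exist $M>0$ and a positive integer
$L$ such that $|S_n(f)|\Le M(n!)^L|f|_{Ln}$ for all
$n\Ge1$ and $f\in{}^0\mathscr S_n$.
\end{enumerate}

We quote two results. The first requires no growth
condition in $n$.
\begin{thm}[\cite{os1,f-o-s,k-l}]\label{hilb}
There are a Hilbert space spanned by vectors $\Phi(Y)$,
where $Y$ is a configuration in $\{t>0\}$, and commuting
selfadjoint operators $H,P_1,\ldots,P_s$ in it such that
$|P|\Le H$ and
\begin{align*}
\is{\Phi(Y)}{\Phi(Y')}=S(\theta Y,Y'),\quad
e^{-tH+\I a\cdot P}\Phi(Y)=\Phi(Y+(t,a)),\quad
t\Ge0,\ a\in\rbb^s.
\end{align*}
\end{thm}
Set $\Omega=\Phi(\emptyset)$. By (E4), for $a\ne0$ the
only vectors fixed by $e^{\I a\cdot P}$ are the
multiples of $\Omega$. By (E1), both (E2) and Theorem
\ref{hilb} hold with any hyperplane in place of
$\{t=0\}$. The second result is stated in \cite{os2} for
$d=4$; its proof does not depend on the dimension.
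\begin{thm}[\cite{os2}]\label{os}
Any sequence satisfying {\em (E0$'$)} and {\em
(E1)-(E4)} is the sequence of Schwinger functions of a
unique Wightman theory of one hermitian scalar field,
with tempered Wightman distributions and a unique
vacuum.
\end{thm}

The following fact, which is obtained by estimating the
measure of $k$ bands on the unit sphere, will be used
twice.
\begin{align}\label{direc}
\begin{minipage}{66ex}
{\em For any nonzero $v_1,\ldots,v_k$ in $\rbb^s$ or in
$\rbb^d$ there is a unit vector $\omega$ in the same
space such that $|\omega\cdot v_i|>c_0|v_i|/k$ for all
$i$.}
\end{minipage}
\end{align}

\section{{\bf The algebra of sharp-time fields}}
\subsection{Basic concepts}
For $x\in(\rbb^s)^n$ put
$w(x)=\prod_i(1+\max_{j\ne i}|x_i-x_j|^{-\Delta})$.
\begin{lem}\label{integ}
The function $w$ is locally integrable. Moreover,
$\int_{Q^n}w\Le C'_nr^{n(s-\Delta)}$ for every cube
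$Q\subseteq\rbb^s$ of side $r\Le1$, where $C_n'$ does
not depend on $Q$.
\end{lem}
\begin{proof}
We may assume that $n\Ge2$. For almost every $x$ the
mutual distances are distinct. Then the map $m$ sending
$i$ to the index of the nearest neighbour of $x_i$ has
only cycles of length two. Hence $w$ is dominated almost
everywhere by the sum of the functions
$\prod_i(1+|x_i-x_{m(i)}|^{-\Delta})$ over all such maps
$m$. Integrate successively over the variables at which
no remaining variable points, using $\Delta<s$, and then
over the two-cycles, using $2\Delta<s$. This proves
local integrability. The bound follows by scaling.
\end{proof}

Let $\ascr_0$ be the free commutative unital $*$-algebra
generated by symbols $\phi(g)$, $g\in
C_c^\infty(\rbb^s)$, which are linear in $g$ and satisfy
$\phi(g)^*=\phi(\bar g)$. For
$u=\phi(g_1)\cdots\phi(g_n)$ set
\begin{align*}
\La(u)&=\int S((0,x_1),\ldots,(0,x_n))
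\prod_ig_i(x_i)\D x,\\
\Psi(u)&=\lim_{t\to0+}\int\Phi((t,x_1),\ldots,(t,x_n))
\prod_ig_i(x_i)\D x,
\end{align*}
and extend both maps by linearity. Distances in $\rbb^d$
are not smaller than distances of spatial parts. Thus,
by \eqref{P}, Lemma \ref{integ} and dominated
convergence, the integrals and the limit exist, and for
$v=\phi(g'_1)\cdots\phi(g'_m)$ and $t\Ge0$,
\begin{align}\label{twot}
\is{\Psi(u^*)}{e^{-tH}\Psi(v)}=
\int S\big((0,x_i)_i,(t,x_j')_j\big)
\prod_ig_i(x_i)\prod_jg_j'(x_j')\D x\D x'.
\end{align}
In particular $\La(u^*v)=\is{\Psi(u)}{\Psi(v)}$, so
$\La$ is a positive functional. It is invariant under
translations, which $\Psi$ turns into the operators
$e^{\I a\cdot P}$. Write
\begin{align*}
|u|^2=u^*u,\qquad
\|u\|_p=\La\big((u^*u)^{p/2}\big)^{1/p},\quad p\in\dbb.
\end{align*}
The Cauchy-Schwarz inequality and commutativity give
$|\La(uv)|\Le\|u\|_2\|v\|_2$ and
$\|uv\|_p\Le\|u\|_{2p}\|v\|_{2p}$. By induction,
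\begin{align}\label{hold}
|\La(u_1\cdots u_p)|\Le\prod_{i=1}^p\|u_i\|_p,\qquad
\|u_1\cdots u_{p/2}\|_2\Le\prod_{i=1}^{p/2}\|u_i\|_p,
\quad p\in\dbb.
\end{align}
Expanding $\|u+v\|_p^p$ and using \eqref{hold}, we see
that $\|\cdot\|_p$, $p\in\dbb$, is an increasing family
of seminorms. Denote by $\ascr$ the Hausdorff completion
of $\ascr_0$ with respect to this family. It is a
commutative $*$-algebra with continuous multiplication,
to which $\La$, $\Psi$ and the translations extend.

By an {\em atom of size} $r\in(0,1]$ we mean a complex
$g\in C_c^\infty(\rbb^s)$ which is supported in a cube
of side $r$ parallel to the axes and satisfies
$|\partial^\alpha g|\Le r^{-s-|\alpha|}$ for
$|\alpha|\Le s$. Set
\begin{align*}
z_p=\sup\{r^\Delta\|\phi(g)\|_p\colon
g\text{ is an atom of size }r\in(0,1]\},\quad p\in\dbb.
\end{align*}
It follows from \eqref{P}, Lemma \ref{integ} and
translation invariance that
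\begin{align}\label{zfin}
z_p<\infty\ \text{ and }\ z_2\Le CB,\quad\text{where }
B^2:=\sup_{0<|y|\Le d}|y|^{2\Delta}|S_2(0,y)|.
\end{align}

\subsection{Sums of squares}\label{sos}
Let $\pscr$ be the closed convex cone in $\ascr$
generated by the elements $|u|^2$. We write $u\preceq v$
if $v-u\in\pscr$. Clearly $\La\Ge0$ on $\pscr$. Since
$\ascr$ is commutative, $\pscr$ is closed under
multiplication. Therefore inequalities between elements
of $\pscr$ may be multiplied, and
\begin{align}\label{mono}
0\preceq u\preceq v\implies\|u\|_p\Le\|v\|_p,
\quad p\in\dbb.
\end{align}
Completing squares shows that for $\varepsilon>0$,
\begin{align}\label{sq}
|u+v|^2\preceq(1+\varepsilon)|u|^2+
(1+\varepsilon^{-1})|v|^2,\qquad
\Big|\sum_{i=1}^ku_i\Big|^2\preceq k\sum_{i=1}^k|u_i|^2.
\end{align}
The next lemma replaces the pointwise inequality
$\sum a_i^2\Le\max_i a_i\sum a_i$.
\begin{lem}\label{jens}
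If $a_1,\ldots,a_k\in\pscr$ and $m\in\dbb$, then
\begin{align*}
\Big\|\frac1k\sum_ia_i^2\Big\|_m^m\Le
\Big\|\frac1k\sum_ia_i\Big\|_{2m}^{m-1}
\max_i\|a_i\|_{2m}^{m+1}.
\end{align*}
\end{lem}
\begin{proof}
Set $M_j=k^{-1}\sum_ia_i^{j+1}$. Then
\begin{align*}
M_0M_{2j}-M_j^2=\frac1{2k^2}
\sum_{i,l}a_ia_l(a_i^j-a_l^j)^2\in\pscr.
\end{align*}
By induction on $m\in\dbb$, we get $M_1^m\preceq
M_0^{m-1}M_m$. Apply $\La$ and \eqref{hold}.
\end{proof}

\subsection{The commutator at small times}\label{comm}
For $u,v\in\ascr$ and $t\in\rbb$ define
\begin{align*}
\com_t(u,v)=\is{\Psi(u^*)}{e^{\I tH}\Psi(v)}
-\is{\Psi(v^*)}{e^{-\I tH}\Psi(u)}.
\end{align*}
This bilinear form stands for the vacuum expectation of
the commutator of $u$ at time $0$ with $v$ at real time
$t$. It satisfies
\begin{align}\label{triv}
|\com_t(u,v)|\Le2\|u\|_2\|v\|_2.
\end{align}
By the kernel theorem, its restriction to pairs of
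products of $n$ fields is a distribution $T_{n,t}$ on
$(\rbb^s)^n\times(\rbb^s)^n$. We need a weak form of
locality which is available before the Wightman
functions have been constructed.
\begin{pro}\label{loc}
There is $c_0>0$ such that, with $\kappa_n=c_0n^{-3}\Le
1$, the distribution $T_{n,t}$ vanishes on the set
$\{(x,x')\colon\min_{i,j}|x_i-x'_j|>|t|/\kappa_n\}$.
\end{pro}
\begin{proof}
Fix a point at which $\sigma:=\min_{i,j}|x_i-x_j'|>0$.
By \eqref{direc}, there are a unit vector
$\omega\in\rbb^s$, a number $a\Ge c_0\sigma n^{-2}$ and
a bounded product neighbourhood $U$ of this point on
which $|\omega\cdot(x_i-x_j')|>2a$ for all $i,j$. In
this proof $M$ and $k$ denote constants depending on $U$
and $S$.

Take $(x,x')\in U$ with distinct entries. Order the $2n$
points by their scalar products with $\omega$ and group
them into maximal runs of unprimed or primed points.
Number the runs $0,1,\ldots,r$, where $r<2n$.
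Consecutive runs are separated by slabs of width greater
than $2a$. For $\tau\in\rbb^r$ let $F(\tau)$ be the
value of $S$ at the configuration in which the $l$th run
is placed at time $\tau_1+\cdots+\tau_l$. Apply Theorem
\ref{hilb} to the middle hyperplane of the $l$th slab.
This gives
\begin{align*}
F(\tau)=\is{\Phi_-}{e^{-aH'+\I\tau_lP'}\Phi_+},
\qquad|P'|\Le H',
\end{align*}
where $\Phi_\pm$ do not depend on $\tau_l$ and come from
configurations at distance at least $a/2$ from that
hyperplane. Hence $F$ extends holomorphically in
$\tau_l$ to $|\operatorname{Im}\tau_l|<a$, the other
variables being real. By \eqref{P}, the extension is
bounded by $\|\Phi_-\|\|\Phi_+\|\Le
M(1+|\tau|)^kw(x,x')$. Shifting the contour in each
variable separately, we see that the Fourier transform
of $F(\tau)e^{-|\tau|^2}$ at $\xi$ is bounded by
\begin{align*}
Mw(x,x')\exp\Big(-\frac a2\max_l|\xi_l|\Big)\Le
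Mw(x,x')\exp\Big(-\frac a{4n}\sum_l|\xi_l|\Big).
\end{align*}
Thus $F$ extends holomorphically to
$\max_l|\operatorname{Im}\tau_l|<a/(4n)$, and on compact
subsets it is bounded by a multiple of $w(x,x')$.

Now substitute $\tau_l=\pm\zeta$, with alternating signs
chosen so that the primed points are later than the
unprimed ones by $\zeta$. Integrate against the test
functions of monomials $u$ and $v$ whose tensor product
is supported in $U$. We get a function of $\zeta$
holomorphic in $|\operatorname{Im}\zeta|<a/(4n)$. By
\eqref{twot}, it equals $\is{\Psi(u^*)}{e^{-\zeta
H}\Psi(v)}$ for $\operatorname{Re}\zeta>0$ and
$\is{\Psi(v^*)}{e^{\zeta H}\Psi(u)}$ for
$\operatorname{Re}\zeta<0$. Comparing the limits at
$\zeta=-\I t$ gives $\com_t(u,v)=0$ for $|t|<a/(4n)$.
This completes the proof.
\end{proof}

The following estimate is very crude in $p$. This does
no harm, because only the logarithm of the constant will
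matter. What is essential is that no moment of order
greater than $p$ occurs in it.
\begin{pro}\label{crude}
Let $p=2n\in\dbb$, and let each of $u$ and $v$ be a
product of $n$ fields smeared with atoms of size $\rho$.
Then
\begin{align*}
|\com_t(u,v)|\Le C^{p^2}
\Big(\frac{|t|}{\kappa_n\rho}\Big)^{\delta}
(z_p\rho^{-\Delta})^p,\quad t\in\rbb.
\end{align*}
\end{pro}
\begin{proof}
Fix a smooth $\chi$ on $\rbb^s$ such that $\chi(x)=1$
for $|x|\Le1$ and $\chi(x)=0$ for $|x|\Ge2$. We split
the proof into two steps.

{\sc Step 1.} If $g,g'$ are atoms of sizes $r\Ge r'$ and
$\sigma\in(0,1]$, then $\chi((x-x')/\sigma)g(x)g'(x')$
is the sum of a series $\sum_k\lambda_kg_k(x)g_k'(x')$,
convergent in $C_c^\infty$, where $g_k,g_k'$ are atoms
of sizes $\tilde r=\min\{r,\sigma\}$ and $\tilde
r'=\min\{r',\sigma\}$, and
\begin{align}\label{mult}
\sum_k|\lambda_k|(\tilde r\tilde r')^{-\Delta}\Le
C(\tilde r/r)^{\delta}(rr')^{-\Delta}.
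\end{align}

Indeed, a partition of unity splits $g$ into at most
$C(r/\tilde r)^s$ pieces with boundedly overlapping
cubes, each being $C(\tilde r/r)^s$ times an atom of
size $\tilde r$. Split $g'$ likewise. Each piece of $g'$
lies within $2\sigma$ of at most $C$ pieces of $g$. So
the coefficients of the products of pieces which survive
the multiplication by $\chi((x-x')/\sigma)$ add up to at
most $C(\tilde r/r)^s$. On the support of such a product,
$\chi((x-x')/\sigma)$ has a Fourier expansion in
$\exp(\I(k\cdot x+k'\cdot x')/\sigma)$, $k,k'\in\zbb^s$,
with uniformly rapidly decreasing coefficients. An atom
of size at most $\sigma$ multiplied by $\exp(\I k\cdot
x/\sigma)$ is $C(1+|k|)^s$ times an atom of the same
size. Hence $\sum_k|\lambda_k|\Le C(\tilde r/r)^s$.
Since $r'/\tilde r'\Le r/\tilde r$, we get \eqref{mult}.

{\sc Step 2.} For a distribution $T$ on $(\rbb^s)^p$,
let $\|T\|$ be the supremum of
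$|T(g_1\otimes\cdots\otimes g_p)|\prod_ir_i^\Delta$ over
all atoms $g_i$ of arbitrary sizes $r_i$. By
\eqref{triv} and \eqref{hold}, $\|T_{n,t}\|\Le2z_p^p$.
Since $\com_0=0$, we may thus assume that
$\sigma:=2|t|/\kappa_n\in(0,\rho)$. Enumerate the
functions $\chi((x_i-x_j')/\sigma)$ as
$\chi_1,\ldots,\chi_{n^2}$. By Proposition \ref{loc},
$\prod_l(1-\chi_l)\,T_{n,t}=0$, and so
\begin{align*}
T_{n,t}=\sum_{l=1}^{n^2}\chi_lT_l,\quad\text{where }
T_l=\prod_{l'<l}(1-\chi_{l'})\,T_{n,t}.
\end{align*}
By Step 1, $\|\chi_lT\|\Le C\|T\|$ for every $T$, which
yields $\|T_l\|\Le2(1+C)^{n^2}z_p^p$. Applying Step 1
once more, with $r=r'=\rho$, we see that the value of
$\chi_lT_l$ on a product of atoms of size $\rho$ is at
most $C(\sigma/\rho)^\delta\rho^{-p\Delta}\|T_l\|$ in
modulus. Summing over $l$ completes the proof.
\end{proof}

\section{{\bf Moments of sharp-time fields}}
\subsection{Two key lemmata}\label{keys}
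Fix a real smooth function $\psi$ supported in
$[-\frac12,\frac12]^s$ such that $\int\psi=1$ and $\int
x^\alpha\psi=0$ for $0<|\alpha|<s$. Choose $C_\psi$ so
that $\psi/C_\psi$ is an atom of size $1$, and set
$\psi_\rho(x)=\rho^{-s}\psi(x/\rho)$. In Sections
\ref{keys} and \ref{khs} we work in the following
setting.
\begin{align}\label{sa}
\begin{minipage}{66ex}
Let $p\in\dbb$, $p\Ge8$, $\rho\in(0,1]$ and
$\gamma\in\{1,2\}$. Put $b=\phi(\psi_\rho)^\gamma$,
$q=p/\gamma$, $N=q/2$, $\kappa=\kappa_{p/2}$ and
$\beta=C_\psi z_p\rho^{-\Delta}$. For $x\in\zbb^s$, the
translate of $v\in\ascr$ by $2\rho x$ is denoted by
$v_x$.
\end{minipage}
\end{align}
Note that $b=b^*$, $\|b\|_q\Le\beta^\gamma$, and the
test functions occurring in distinct $b_x$ have supports
at distance at least $\rho$. With $c\in\ell^1(\zbb^s)$
we associate
\begin{align*}
A(c)=\sum_xc_xb_x,\qquad Q(c)=\sum_x|c_x|^2b_x^2,\qquad
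\hat c(\xi)=\sum_xc_xe^{\I\xi\cdot x}.
\end{align*}
\begin{lem}\label{efron}
Let $A=A(c)$, $Q=Q(c)$ and $\nu=\|A\|_q$. If
$2N^3\|Q\|_N\Le\nu^2$, then
\begin{align*}
|\com_t(A^{*N},A^N)|\Le30N^2\|Q\|_N\,\nu^{q-2},
\quad|t|<\kappa\rho.
\end{align*}
\end{lem}
\begin{proof}
We first show that for every $c\in\ell^1(\zbb^s)$ and
$|t|<\kappa\rho$,
\begin{align}\label{gen}
|\com_t(A^{*N},A^N)|\Le2\sum_{k=1}^N
\big(N^2\|Q\|_N\big)^k
\Big(\Big(1+\frac1N\Big)\nu^2+2N^2\|Q\|_N\Big)^{N-k}.
\end{align}
By continuity, we may assume that $c$ is finitely
supported. Write $A^N=\sum_Iu^I$, where $u^I$ is the sum
of those terms $\prod_ic_{x_i}b_{x_i}$ of the expansion
of $A^N$ for which $\{x_1,\ldots,x_N\}=I$. Set
$v^E=\sum_{I\supseteq E}u^I$. By Proposition \ref{loc},
$\com_t((u^I)^*,u^J)=0$ if $I\cap J=\emptyset$. If
$I\cap J\ne\emptyset$, then $\sum(-1)^{|E|+1}=1$, the
sum being taken over nonempty $E\subseteq I\cap J$. This
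and \eqref{triv} imply that
\begin{align}\label{incl}
|\com_t(A^{*N},A^N)|=\Big|\sum_{E\ne\emptyset}
(-1)^{|E|+1}\com_t((v^E)^*,v^E)\Big|
\Le2\sum_{E\ne\emptyset}\|v^E\|_2^2.
\end{align}
Let $|E|=k\Le N$ (otherwise $v^E=0$). Since $v^E$ is the
iterated difference of $A^N$ with respect to the
variables $b_x$, $x\in E$, we have
\begin{align*}
v^E=\frac{N!}{(N-k)!}\prod_{x\in E}c_xb_x
\int_{[0,1]^E}\Big(A-\sum_{x\in E}
\lambda_xc_xb_x\Big)^{N-k}\D\lambda.
\end{align*}
By \eqref{sq},
\begin{align*}
\Big|A-\sum_{x\in E}\lambda_xc_xb_x\Big|^2\preceq
R:=\Big(1+\frac1N\Big)|A|^2+2N^2Q.
\end{align*}
Therefore $\|v^E\|_2^2\Le N^{2k}
\La(R^{N-k}\prod_{x\in E}|c_x|^2b_x^2)$. The sum of the
products $\prod_{x\in E}|c_x|^2b_x^2$ over all $E$ with
$|E|=k$ is $\preceq Q^k$. Now \eqref{gen} follows from
\eqref{incl} and \eqref{hold}.

If $2N^3\|Q\|_N\Le\nu^2$, then the last factor in
\eqref{gen} is at most $e^2\nu^{2N-2k}$, and
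$N^2\|Q\|_N\Le\nu^2/2$. Summing the geometric series
gives the assertion, because $4e^2<30$.
\end{proof}

\begin{lem}\label{band}
Let $\ell\Ge p$, $\eta\in(0,\frac12]$ and
$c\in\ell^1(\zbb^s)$. Suppose that, for some $j$ and
some choice of sign, $\hat c$ vanishes on $[-\pi,\pi]^s$
outside $\{1/(4\ell)\Le\pm\xi_j\Le2/\ell\}$. Then
\begin{align*}
\|A(c)\|_q\Le\eta\|c\|_{\ell^1}\beta^\gamma+
Cp^4\big(\ell\log(\ell/\eta)\,\|Q(c)\|_N\big)^{1/2}.
\end{align*}
\end{lem}
\begin{proof}
We keep the notation of Lemma \ref{efron}. We may assume
that $\nu>\eta\|c\|_{\ell^1}\beta^\gamma$ and
$\nu^2\Ge2N^3\|Q\|_N$. Let $\mu$ be the sum of the
spectral measures of $H$ in the vectors $\Psi(A^N)$ and
$\Psi(A^{*N})$. Its total mass is $2\nu^q$, and
\begin{align}\label{sine}
\operatorname{Im}\com_t(A^{*N},A^N)=\int\sin(tE)\D\mu(E).
\end{align}

First, we claim that $\mu$ is supported in
$[1/(8\rho\ell),\infty)$. Let $h$ be an even smooth
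$2\pi$-periodic function which vanishes for
$1/(4\ell)\Le|\xi|\Le\pi$. Expanding $h$ in a Fourier
series, we get
\begin{align*}
h(2\rho P_j)\Psi(A^N)=\sum_{x_1,\ldots,x_N}
c'_{x_1,\ldots,x_N}\Psi(b_{x_1}\cdots b_{x_N}),
\end{align*}
where $c'\in\ell^1((\zbb^s)^N)$ has the Fourier
transform $h(\sum_i\xi^{(i)}_j)\prod_i\hat
c(\xi^{(i)})$. If the product is nonzero, then
$1/(4\ell)\Le|\sum_i\xi_j^{(i)}|\Le2N/\ell\Le1$. Hence
$c'=0$. The same holds for $A^*$. As $h$ is arbitrary
and $H\Ge|P_j|$, the claim follows.

Set $\tau=\kappa\rho$ and $F(y)=\int_0^1(1-v)\sin(yv)\D
v/v$. Since $F(0)=0$ and $F'(y)=(1-\cos y)/y^2$, the
function $F$ is increasing and $F(y)\Ge y/3$ on $[0,1]$.
Integrate \eqref{sine} against $(1-t/\tau)\D t/t$ over
$[\varepsilon,\tau]$ and let $\varepsilon\to0$; the
inner integrals are bounded uniformly in $\varepsilon$
and $E$. We obtain
\begin{align}\label{lower}
\frac{\kappa\nu^q}{12\ell}\Le\int F(\tau E)\D\mu(E)
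\Le\int_0^\tau|\com_t(A^{*N},A^N)|\frac{\D t}t.
\end{align}
By Proposition \ref{crude},
\begin{align*}
|\com_t(A^{*N},A^N)|\Le C^{p^2}(t/\tau)^\delta
(\|c\|_{\ell^1}\beta^\gamma)^q\Le
C^{p^2}\eta^{-q}(t/\tau)^\delta\nu^q.
\end{align*}
Hence, if $\lambda=Cp^2\log(\ell/\eta)$ with $C$ large
enough, then the interval $[0,\tau e^{-\lambda}]$
contributes at most $\kappa\nu^q/(24\ell)$ to the
right-hand side of \eqref{lower}. On the remaining
interval we use Lemma \ref{efron}. This gives
\begin{align*}
\frac{\kappa\nu^2}{24\ell}\Le30N^2\lambda\|Q\|_N.
\end{align*}
Since $\kappa\Ge c_0p^{-3}$, we conclude that $\nu^2\Le
Cp^7\ell\log(\ell/\eta)\|Q\|_N$.
\end{proof}

\subsection{A Khintchine inequality}\label{khs}
By a {\em profile} we mean a smooth function $G$
supported in $[-2,2]^s$ such that $|\partial^\alpha
G|\Le1$ for $|\alpha|\Le s$. For an integer $K\Ge2$ and
$v\in\ascr$, put
$[v]_K=K^{-s}\sum_{x\in\{0,\ldots,K-1\}^s}v_x$. The
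following theorem is the only place in the proof of the
growth estimate where (E4) is used.
\begin{thm}\label{khin}
Assume \eqref{sa}. Then for every profile $G$ and every
integer $K\Ge2$,
\begin{align*}
\Big\|K^{-s}\sum_xG(x/K)\big(b_x-\La(b)\big)\Big\|_q
\Le CW\Big(K^{-\frac{s-1}2}\big\|[b^2]_K\big\|_{q/2}^{1/2}
+K^{-s}\beta^\gamma\Big),
\end{align*}
where $W=p^{s+4}\log K$.
\end{thm}
\begin{proof}
Set $c_x=K^{-s}G(x/K)$. Fix a smooth $\chi$ which equals
$1$ on $[-1,1]^s$ and is supported in $[-2,2]^s$. Write
$\chi(\xi)-\chi(2\xi)=\sum_{i=1}^{2s}h_i(\xi)$, where
each $h_i$ is smooth and supported in a set of the form
$\{\xi\in[-2,2]^s\colon\pm\xi_j\Ge1/4\}$. For every
positive integer $J$ we have
\begin{align}\label{lp}
c=c^{\mathrm{hi}}+\sum_{\ell=p,2p,\ldots,2^{J-1}p}\
\sum_{i=1}^{2s}c^{\ell,i}+c^J,
\end{align}
where the Fourier transforms of $c^{\mathrm{hi}}$,
$c^{\ell,i}$ and $c^J$ on $[-\pi,\pi]^s$ are the
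products of $\hat c(\xi)$ with $1-\chi(p\xi)$,
$h_i(\ell\xi)$ and $\chi(2^Jp\xi)$, respectively. All
these sequences have $\ell^1$-norm at most $C$. All but
$c^J$ have zero sum, so the constant $\La(b)$ matters
only for $c^J$.

We have $c^{\mathrm{hi}}=c-c*k$, where $\sum k_x=1$, all
higher moments of $k$ vanish and $\sum|x|^s|k_x|\Le
Cp^s$. Taylor's formula for $G$ gives
$\|c^{\mathrm{hi}}\|_{\ell^1}\Le C(p/K)^s$, and thus
\begin{align}\label{hi}
\|A(c^{\mathrm{hi}})\|_q\Le Cp^sK^{-s}\beta^\gamma.
\end{align}

Next, $c^{\ell,i}$ is the convolution of $c$ with a
sequence bounded by $C\ell^{-s}(1+|x|/\ell)^{-2s}$.
Hence $|c^{\ell,i}_x|\Le CR^{-s}(1+|x|/R)^{-2s}$, where
$R=\max\{K,\ell\}$. Tiling $\zbb^s$ by cubes of side
$K$, we get
\begin{align*}
Q(c^{\ell,i})\preceq CR^{-2s}K^s\sum_{y\in\zbb^s}
(1+|y|K/R)^{-4s}\big([b^2]_K\big)_{Ky}.
\end{align*}
By \eqref{mono}, $\|Q(c^{\ell,i})\|_N\Le
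CR^{-s}\|[b^2]_K\|_N$. Lemma \ref{band} with
$\eta=(K\ell)^{-s}$ now yields
\begin{align*}
\|A(c^{\ell,i})\|_q\Le C(K\ell)^{-s}\beta^\gamma+
Cp^4\big(\ell R^{-s}\log R\big)^{1/2}
\big\|[b^2]_K\big\|_N^{1/2}.
\end{align*}
Since $s\Ge2$, the numbers $(\ell R^{-s}\log R)^{1/2}$
decay geometrically on both sides of $\ell=K$. So,
uniformly in $J$,
\begin{align}\label{mid}
\sum_{\ell,i}\|A(c^{\ell,i})\|_q\Le CK^{-s}\beta^\gamma
+Cp^4(K^{1-s}\log K)^{1/2}\big\|[b^2]_K\big\|_N^{1/2}.
\end{align}

Finally, let $u^J=\sum_xc_x^J(b_x-\La(b))$. Then
$\Psi(u^J)=\widehat{c^J}(2\rho
P)(\Psi(b)-\La(b)\Omega)$. The functions $\widehat{c^J}$
are uniformly bounded and tend pointwise to a multiple
of the characteristic function of $2\pi\zbb^s$. The
corresponding spectral projection maps onto the vectors
fixed by all $e^{2\I\rho x\cdot P}$, $x\in\zbb^s$, that
is, onto $\cbb\Omega$. Since $\Psi(b)-\La(b)\Omega$ is
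orthogonal to $\Omega$, we get $\|u^J\|_2\to0$.
Moreover, $\|u^J\|_{2q}\Le C\|b\|_{2q}<\infty$. By the
Cauchy-Schwarz inequality and \eqref{hold},
\begin{align*}
\|u^J\|_q^q\Le\|u^J\|_2\|u^J\|_{2q}^{q-1}\to0
\quad\text{as }J\to\infty.
\end{align*}
This, \eqref{lp}, \eqref{hi} and \eqref{mid} complete
the proof.
\end{proof}
Observe that a moment of order higher than $p$ entered
only in the last step, and only through its finiteness.

\subsection{Reduction to the second moment}
\begin{thm}\label{mom}
There is $L_0>0$, depending only on $d$ and $\Delta$,
such that $z_p\Le Cp^{L_0}z_2$ for all $p\in\dbb$.
\end{thm}
\begin{proof}
Since $\Delta<s-1$, there is $p_0\in\dbb$, $p_0\Ge8$,
such that
\begin{align*}
\vartheta:=(s-1)\frac{p_0+2}{p_0+4}>\Delta.
\end{align*}
As $z_p$ increases with $p$, we may assume that $p\Ge
p_0$ and $z_p>0$. Let $K\Ge2$ be an integer, let $g$ be
an atom of size $r$, and set $\rho=r/(2K)$. Let $\beta$
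and $W$ be as in \eqref{sa} and Theorem \ref{khin}. Put
$a=\phi(\psi_\rho)^2$ and $m=p/4$. Note that
\begin{align}\label{mean}
|\La(\phi(\psi_\rho))|\Le\La(a)^{1/2}\Le
Cz_2\rho^{-\Delta}.
\end{align}

{\sc Step 1.} The number
$\tau:=\beta^{-2}\|[a]_K\|_{p/2}$ satisfies
\begin{align}\label{tau}
\tau\Le C\beta^{-2}\La(a)+CW^2K^{-(s-1)m/(m+1)}.
\end{align}

Indeed, Lemma \ref{jens} gives
$\|[a^2]_K\|_m\Le\beta^4\tau^{(m-1)/m}$. Take a profile
$G\Ge0$ such that $G\Ge c_0$ on $[0,1]^s$. Then
$[a]_K\preceq CK^{-s}\sum_xG(x/K)a_x$. By \eqref{mono}
and Theorem \ref{khin} with $\gamma=2$,
\begin{align*}
\tau\Le C\beta^{-2}\La(a)+
CWK^{-\frac{s-1}2}\tau^{\frac{m-1}{2m}}+CWK^{-s}.
\end{align*}
One of the three terms on the right is at least
$\tau/3$. In each case \eqref{tau} follows.

{\sc Step 2.} We have
\begin{align}\label{onest}
\|\phi(g)\|_p\Le CW\La(a)^{1/2}+CW^2K^{-\vartheta}\beta.
\end{align}

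For this, we may assume that $g(x)=r^{-s}G(x/r)$, where
$G$ is a profile supported in $[-\frac12,\frac12]^s$. By
Taylor's formula and the choice of $\psi$,
\begin{align*}
|\partial^\alpha(g-g*\psi_\rho)|\Le
Cr^{-2s}\rho^{s-|\alpha|}\Le
CK^{-2s}\rho^{-s-|\alpha|},\quad|\alpha|\Le s.
\end{align*}
Hence $g-g*\psi_\rho$ is a sum of at most $CK^s$
functions, each being $CK^{-2s}$ times an atom of size
$\rho$. This shows that
$\|\phi(g-g*\psi_\rho)\|_p\Le CK^{-s}\beta$. On the
other hand,
\begin{align*}
g*\psi_\rho=\int_{[0,1]^s}K^{-s}\sum_{x\in\zbb^s}
G\Big(\frac{x+\xi}K\Big)\,
\psi_\rho\big(\cdot-2\rho(x+\xi)\big)\D\xi,
\end{align*}
and each $G(\cdot+\xi/K)$ is a profile. By translation
invariance, \eqref{mean} and Theorem \ref{khin} with
$\gamma=1$,
\begin{align*}
\|\phi(g*\psi_\rho)\|_p\Le C\La(a)^{1/2}+
CW\big(K^{-\frac{s-1}2}\tau^{1/2}+K^{-s}\big)\beta.
\end{align*}
Inserting \eqref{tau} proves \eqref{onest}, because
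$\frac{s-1}2(1+\frac m{m+1})=(s-1)\frac{p+2}{p+4}
\Ge\vartheta$.

Now multiply \eqref{onest} by $r^\Delta=(2K\rho)^\Delta$,
use \eqref{mean} and take the supremum over all atoms.
We get
\begin{align*}
z_p\Le CWK^\Delta z_2+CW^2K^{\Delta-\vartheta}z_p.
\end{align*}
Since $\vartheta>\Delta$ and $W=p^{s+4}\log K$, the
coefficient of $z_p$ on the right is at most $1/2$ for
some $K\Le Cp^C$. As $z_p$ is finite by \eqref{zfin},
the proof is complete.
\end{proof}

\section{{\bf The linear growth condition}}
\subsection{Fields at different times}
We first pass from one hyperplane to well separated
points of $\rbb^d$.
\begin{pro}\label{sep}
There is $C_0\Ge4$, depending only on $d$, with the
following property. Let $R\Ge1$,
$\varepsilon\in(0,\frac12]$, and let
$y_1,\ldots,y_n\in\rbb^d$ satisfy $|y_i|\Le R$ and
$|y_i-y_j|\Ge C_0n^3\varepsilon$ for $i\ne j$. If $f_i$
is smooth and supported in the ball of radius
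$\varepsilon$ about $y_i$, then
\begin{align*}
|S_n(f_1\otimes\cdots\otimes f_n)|\Le
\big(CB(R/\varepsilon)^{2L_0}\big)^n
\prod_{i=1}^n\|f_i\|_{C^s}.
\end{align*}
\end{pro}
\begin{proof}
Denote by $x^1,x^2$ the first two spatial coordinates.
By \eqref{direc} and (E1), we may assume, if $C_0$ is
large, that the $x^2$-coordinates of the $y_i$ differ
pairwise by more than $30n\varepsilon$. Consider the
axis $\{x^1=-Z,\,x^2=0\}$, where $Z=CR^2/\varepsilon$.
For $C$ large, the polar angle about this axis,
multiplied by $Z$, differs from $x^2$ by at most
$\varepsilon$ on $\{|y|\Le2R\}$. In this angular
variable the $n$ balls lie in intervals of length
$4\varepsilon$ separated by more than $26n\varepsilon$.
Since $n\varepsilon\Le2R$, there is $m\in\dbb$ such that
$10n\varepsilon<2\pi Z/m\Le20n\varepsilon$. Clearly
$m\Le C(R/\varepsilon)^2$. Divide $\rbb^d$ into $m$
congruent wedges about the axis. The total length of the
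$n$ intervals is less than $2\pi Z/m$, so the wedges can
be rotated in such a way that no wall meets a ball. Then
distinct balls lie in distinct wedges. All the walls are
parallel to the time direction.

Fix times $t_1,\ldots,t_n$ and regard the measures
$\delta_{t_i}\otimes f_i(t_i,x)\D x$ as letters of a
finite alphabet, to which we add an empty letter. Any
letter can be moved to any wedge by successive
reflections in the walls, each reflection being
accompanied by complex conjugation. A {\em word} $X$
assigns a letter to each wedge, and $S(X)$ is the
integral of $S$ against the product of the nonempty
letters so placed. Write $l^m$ for the constant word
with letter $l$. We claim that
\begin{align}\label{chess}
|S(X)|\Le\prod_{l\in X}S(l^m)^{1/m}.
\end{align}
This is the chessboard estimate of \cite{fils}. To prove
it, note that a wall cuts $X$ into halves; let $X_\pm$
be the words obtained by reflecting either half. By
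(E2), $S(X_\pm)\Ge0$ and $|S(X)|^2\Le S(X_+)S(X_-)$.
Hence, for $\eta>0$, if $X$ maximizes
$|S(X)|/\prod_{l\in X}(S(l^m)^{1/m}+\eta)$, then so do
$X_+$ and $X_-$. Doubling a run of equal letters
repeatedly, we arrive at a constant maximizer. So the
maximum is at most $1$, and \eqref{chess} follows by
letting $\eta\to0$.

For the empty letter, $S(l^m)=1$. If $l$ is the $i$th
letter, then $l^m$ lies in the hyperplane $t=t_i$. Thus
$S(l^m)=\La(\phi(g_1)\cdots\phi(g_m))$, where each $g_j$
is $C\|f_i\|_{C^s}$ times an atom of size $1$. By
\eqref{hold}, Theorem \ref{mom} and \eqref{zfin},
\begin{align*}
S(l^m)^{1/m}\Le Cz_m\|f_i\|_{C^s}\Le
CB(R/\varepsilon)^{2L_0}\|f_i\|_{C^s}.
\end{align*}
Apply \eqref{chess} to the word in which each letter
stays in its own wedge and the other wedges are empty,
and integrate over $t_1,\ldots,t_n$.
\end{proof}

\subsection{The reconstruction theorem}
We are now in a position to prove the main result.
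\begin{thm}\label{main}
Let $d\Ge3$ and $0<\Delta<(d-1)/2$. Suppose that
$\{S_n\}_{n=0}^\infty$ satisfies {\em (E1)-(E4)} and
\eqref{P} with arbitrary constants $C_n$ and $k_n$, and
let $B$ be as in \eqref{zfin}. Then
\begin{enumerate}
\item[(i)] there are $C>0$ and a positive integer $L$,
depending only on $d$ and $\Delta$, such that
\begin{align*}
|S_n(f)|\Le(CB)^n(n!)^L|f|_{Ln},\quad
n\Ge1,\ f\in{}^0\mathscr S_n;
\end{align*}
in particular, {\em (E0$'$)} holds,
\item[(ii)] $\{S_n\}_{n=0}^\infty$ is the sequence of
Schwinger functions of a unique Wightman theory.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{os}, (ii) follows from (i). To prove
(i), we may assume that $n\Ge2$, because $S_1$ is a
constant bounded by $CB$. Below, $L_1$ and $L_2$ are
positive integers depending only on $d$ and $\Delta$.

Set $\varepsilon_j=10^{-j}/(C_0n^3)$ for $j\Ge0$. Fix a
smooth partition of unity on $\rbb^d$ consisting of the
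lattice translates of one nonnegative function supported
in the ball of radius $1/2$ about $0$, and dilate it by
$\varepsilon_j$. Taking tensor products, we get a
partition of unity $\{\omega_{j,Y}\}_Y$ on $(\rbb^d)^n$
indexed by the $n$-tuples $Y=(y_1,\ldots,y_n)$ of
centres. Call $Y$ {\em good} if its points are at least
$10^{-j}$ apart. Let $\chi_j$ be the sum of
$\omega_{j,Y}$ over good $Y$, and put $\chi_{-1}=0$.
Then $\chi_j=1$ where all mutual distances are at least
$\frac3210^{-j}$, and $\chi_j=0$ where one of them is at
most $\frac1210^{-j}$. Hence
$\chi_j\chi_{j-1}=\chi_{j-1}$ and, by dominated
convergence,
\begin{align}\label{whit}
S_n(f)=\sum_{j=0}^\infty\ \sum_{Y\text{ good}}
S_n(h_{j,Y}),\quad\text{where }
h_{j,Y}=f(1-\chi_{j-1})\omega_{j,Y}.
\end{align}

Fix $j$ and a good $Y$. Write $h=h_{j,Y}$,
$\varepsilon=\varepsilon_j$ and $R=1+\max_i|y_i|$.
Expand $h$ in a Fourier series on the product of the
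cubes of side $2\varepsilon$ centred at the $y_i$.
Multiply the series by a product of cut-off functions
which equal $1$ on the balls of radius $\varepsilon/2$
and are supported in the balls of radius $\varepsilon$
about the $y_i$. Each term is then a tensor product to
which Proposition \ref{sep} applies. Integrating by
parts $s+2$ times in each of the $dn$ coordinates, we
can sum these estimates. The derivatives of
$(1-\chi_{j-1})\omega_{j,Y}$ which occur are of order at
most $s+2$ in each coordinate, and at most $C^n$ members
of either partition of unity meet a given point. So
these derivatives are bounded by $(C/\varepsilon)^{L_1n}$,
where $L_1=d(s+2)$. Altogether,
\begin{align}\label{piece}
|S_n(h)|\Le B^n(CR/\varepsilon)^{L_2n}
\max_{|\alpha|\Le L_1n}\ \sup_{V}|\partial^\alpha f|,
\end{align}
where $V$ is the support of
$(1-\chi_{j-1})\omega_{j,Y}$. If $j\Ge1$, then at every
point of $V$ two of the $n$ arguments are within
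$Cn^3\varepsilon$ of each other. Since
$f\in{}^0\mathscr S_n$, Taylor's formula shows that for
every positive integer $k$,
\begin{align}\label{flat}
\sup_V|\partial^\alpha f|\Le
(Cn^3\varepsilon/R)^k|f|_{k+|\alpha|}.
\end{align}
This is also true for $j=0$, because then
$n^3\varepsilon=1/C_0$. Take $k=(L_2+d+1)n$. By
\eqref{piece} and \eqref{flat},
\begin{align*}
|S_n(h_{j,Y})|\Le(CB)^nn^{3k}
(\varepsilon_j/R)^{(d+1)n}|f|_{k+L_1n}.
\end{align*}
Since $\sum_YR^{-(d+1)n}\Le(C\varepsilon_j^{-d})^n$ and
$\sum_j\varepsilon_j^n\Le1$, the series \eqref{whit} is
bounded by $(CB)^nn^{3k}|f|_{k+L_1n}$. As $n^n\Le
e^nn!$, this proves (i).
\end{proof}

The uniformity in Theorem \ref{main}(i) yields a
compactness principle in which only two-point functions
have to be estimated uniformly.
\begin{cor}\label{limits}
Let $d$ and $\Delta$ be as in Theorem {\em \ref{main}}.
Suppose that for every $j\Ge1$,
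$\{S_n^{(j)}\}_{n=0}^\infty$ satisfies {\em (E1)-(E4)}
and \eqref{P}, with constants which may depend on $j$.
If
\begin{align*}
\sup_j\ \sup_{0<|y|\Le d}|y|^{2\Delta}
|S_2^{(j)}(0,y)|<\infty,
\end{align*}
then along a subsequence $S_n^{(j)}(f)$ converges for
all $n$ and $f\in{}^0\mathscr S_n$, and the limit
satisfies {\em (E0$'$)} and the smeared forms of {\em
(E1)-(E3)}.
\end{cor}
\begin{proof}
By Theorem \ref{main}(i), for each $n$ the functionals
$S_n^{(j)}$ are equicontinuous on the separable space
${}^0\mathscr S_n$. Apply the diagonal argument. The
estimate and the three axioms pass to pointwise limits.
\end{proof}

\subsection{Two examples}
We conclude by showing that neither (E4) nor the
assumption $d\Ge3$ can be dropped from Theorem
\ref{main}(i). Let $f_n$ be the tensor product of $n$
nonnegative functions of integral $1$ with disjoint
supports in the unit ball, obtained from a fixed Gevrey
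bump function by translation and by dilation to the
scale $1/n$. Then $f_n\in{}^0\mathscr S_n$, and for
every $L$ the norm $|f_n|_{Ln}$ is bounded by a constant
times a power of $n!$. Hence (E0$'$) fails whenever the
infimum of $S_n$ over configurations in the unit ball
grows, for even $n$, faster than every power of $n!$.

\begin{exa}\label{ex1}
Let $d\Ge3$ and let $S_n^{\mathrm{free}}$ be the
Schwinger functions of the free field of mass $1$. Set
$S_n=e^{n^2}S_n^{\mathrm{free}}$. Since
$\{e^{n^2}\}_{n=0}^\infty$ is the moment sequence of a
log-normal distribution, $S$ is a mixture of rescaled
free fields. Thus it satisfies (E1)-(E3), and it
satisfies \eqref{P} with $\Delta=(d-2)/2$. For even $n$,
$S_n\Ge c_0^ne^{n^2}$ in the unit ball, so (E0$'$)
fails.
\end{exa}

\begin{exa}\label{ex2}
Let $d=2$ and let $\varGamma$ be the covariance of the
free field $\varphi$ of mass $1$, so that
$0<\varGamma(y)\Le C+\log(1+|y|^{-1})$. Consider the
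Wick series $\sum_ka_k:\!\varphi^k\!:/k!$ with
$a_k=e^{-k^2}$ (cf.\ \cite{jaf}). Its Schwinger
functions are
\begin{align*}
S_n(y)=\sum_{(m_{ij})}\ \prod_ia_{m_i}\prod_{i<j}
\frac{\varGamma(y_i-y_j)^{m_{ij}}}{m_{ij}!},
\end{align*}
where $(m_{ij})$ runs over symmetric matrices of
nonnegative integers with zero diagonal and
$m_i=\sum_jm_{ij}$. For every $\alpha>0$ we have $a_k\Le
M_\alpha\alpha^k$, and therefore
\begin{align*}
0\Le S_n(y)\Le M_\alpha^n\exp\Big(\alpha^2
\sum_{i<j}\varGamma(y_i-y_j)\Big).
\end{align*}
Choosing $\alpha$ so that $n\alpha^2\Le\Delta$, we see
that \eqref{P} holds for every $\Delta>0$. The axioms
(E1)-(E4) hold for Wick polynomials and pass to $S$ by
dominated convergence. Now fix $k$, let $n$ be even, and
keep only the terms with all $m_i=k$ in which $m_{ij}=0$
unless $i\Le n/2<j$ or $j\Le n/2<i$. In the unit ball
this gives
\begin{align*}
S_n\Ge\big(a_kc_0^{k/2}/k!\big)^n\,(kn/2)!.
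\end{align*}
Since $k$ is arbitrary, (E0$'$) fails.
\end{exa}

\begin{thebibliography}{99}
\bibitem{ara} H. Araki, Hamiltonian formalism and the
canonical commutation relations in quantum field theory,
{\em J. Math. Phys.} {\bf 1} (1960), 492-504.
\bibitem{a-h-r} H. Araki, K. Hepp, D. Ruelle, On the
asymptotic behaviour of Wightman functions in space-like
directions, {\em Helv. Phys. Acta} {\bf 35} (1962),
164-174.
\bibitem{buch} D. Buchholz, Harmonic analysis of local
operators, {\em Comm. Math. Phys.} {\bf 129} (1990),
631-641.
\bibitem{fro} J. Fr\"ohlich, Schwinger functions and
their generating functionals, I, {\em Helv. Phys. Acta}
{\bf 47} (1974), 265-306.
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb,
B. Simon, Phase transitions and reflection positivity.
I. General theory and long range lattice models, {\em
Comm. Math. Phys.} {\bf 62} (1978), 1-34.
\bibitem{f-o-s} J. Fr\"ohlich, K. Osterwalder,
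E. Seiler, On virtual representations of symmetric
spaces and their analytic continuation, {\em Ann. of
Math.} {\bf 118} (1983), 461-489.
\bibitem{gla} V. Glaser, On the equivalence of the
Euclidean and Wightman formulation of field theory, {\em
Comm. Math. Phys.} {\bf 37} (1974), 257-272.
\bibitem{g-j} J. Glimm, A. Jaffe, {\em Quantum Physics.
A Functional Integral Point of View}, 2nd ed.,
Springer-Verlag, New York, 1987.
\bibitem{her} I. W. Herbst, On canonical quantum field
theories, {\em J. Math. Phys.} {\bf 17} (1976),
1210-1221.
\bibitem{jaf} A. Jaffe, Entire functions of the free
field, {\em Ann. Physics} {\bf 32} (1965), 127-156.
\bibitem{k-l} A. Klein, L. J. Landau, From the Euclidean
group to the Poincar\'e group via Osterwalder-Schrader
positivity, {\em Comm. Math. Phys.} {\bf 87} (1983),
469-484.
\bibitem{k-q-r} P. Kravchuk, J. Qiao, S. Rychkov,
Distributions in CFT. Part II. Minkowski space, {\em
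J. High Energy Phys.} {\bf 2021}, no.\ 8, 094.
\bibitem{os1} K. Osterwalder, R. Schrader, Axioms for
Euclidean Green's functions, {\em Comm. Math. Phys.}
{\bf 31} (1973), 83-112.
\bibitem{os2} K. Osterwalder, R. Schrader, Axioms for
Euclidean Green's functions II, {\em Comm. Math. Phys.}
{\bf 42} (1975), 281-305.
\bibitem{zin} Yu. M. Zinoviev, Equivalence of the
Euclidean and Wightman field theories, {\em Comm. Math.
Phys.} {\bf 174} (1995), 1-27.
\end{thebibliography}
\end{document}
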